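\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ph}{\varphi}

\begin{document}
\title{Ratio limits of random walks\\ on nilpotent Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We classify the connected nilpotent Lie groups on which the ratio limit
theorem holds for all symmetric aperiodic random walks.
It fails on the real Heisenberg group.
\end{abstract}

{\footnotesize \tableofcontents}

\section{Introduction}

Stone's ratio limit theorem says that a symmetric aperiodic random walk on
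$\R^d$ equidistributes, with no assumption on the moments or on the regularity
of its law. In this paper we decide whether the same is true on nilpotent Lie
groups. The answer is negative on every non-abelian simply connected one
(Theorem \ref{thsing}), and this leads to a classification
(Theorem \ref{thclass}).

We will also see which part of Stone's theorem survives
(Theorem \ref{thcenter}), and that no moment of order less than $2$
is enough to restore it (Theorem \ref{thmoment}).

\subsection{The equidistribution problem}
\begin{quotation}
We start with the definitions and with the basic example.
\end{quotation}

\subsubsection{Ratio limits}
Let $G$ be a connected nilpotent Lie group, $e$ its identity and $Z$ its center.
Let $C_c^+(G)$ be the set of non-zero, non-negative, continuous functions with
compact support. For $g$ in $G$ we write $f^g(x):=f(gx)$.

Let $\mu$ be a symmetric probability measure on $G$ and $\mu^n$ its $n$-th
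convolution power. We say that $\mu$ is {\it aperiodic} if its support is not
contained in a coset of a proper closed subgroup. We say that $\mu$
{\it equidistributes} if
\begin{equation}
\label{eqratio}
\lim_{n\to\infty}\frac{\mu^n(f)}{\mu^n(f')}
=\frac{\int_G f(x)\,dx}{\int_G f'(x)\,dx}
\qquad\mbox{for all $f,f'$ in $C_c^+(G)$,}
\end{equation}
where $dx$ is a Haar measure. A {\it ratio limit} of $\mu$ is a non-zero Radon
measure which is a vague limit of measures $c_k\,\mu^{n_k}$, with $c_k>0$ and
$n_k\to\infty$. By Lemma \ref{lemcomp}, a symmetric aperiodic measure
equidistributes if and only if all its ratio limits are Haar measures.

\subsubsection{The Heisenberg group and its relatives}
For $d\geq 1$, let $G_d$ be the set $\R\times\R^d\times\R^d$ with the product
\begin{equation}
\label{eqgd}
(t,y,z)\,(t',y',z')=(t+t',\,y+y',\,z+z'+ty').
\end{equation}
Its center is $\{(0,0,z)\}$, and $G_1$ is the real Heisenberg group. We set
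$$|(t,y,z)|:=|t|+|y|+|z|^{1/2}.$$
At large scale this quantity is comparable to the word length.

\subsection{Known cases}
\begin{quotation}
Three groups of results suggest that \eqref{eqratio} might always hold.
\end{quotation}

\subsubsection{Stone Theorem}
After the work of Chung and Erd\H os \cite{CE} on $\Z$, Stone \cite{St} proved
\eqref{eqratio} on compactly generated abelian groups. His theorem allows
singular measures with arbitrarily heavy tails. The question of
equidistribution on non-commutative Lie groups goes back to Arnold and Krylov
\cite{AK} and to Kazhdan \cite{Ka}. See \cite{Gu} and \cite{BrS} for surveys.

\subsubsection{Avez Theorem}
On a countable amenable group $\Gamma$ no moment is needed either.
Avez \cite{Av} proved that, if $\mu$ is symmetric, if its support generates
$\Gamma$ and if $\mu(e)>0$, then
\begin{equation}
\label{eqavez}
\lim_{n\to\infty}\mu^n(\gamma)/\mu^n(e)=1\qquad\mbox{for all $\gamma$ in $\Gamma$.}
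\end{equation}
Our counterexamples live on countable dense subgroups and satisfy
\eqref{eqavez}. This is no contradiction, since an open set contains infinitely
many atoms.

\subsubsection{Le Page Theorem and local limit theorems}
On nilpotent Lie groups, Le Page \cite{LP} obtained \eqref{eqratio} for compactly
supported centered measures. It also follows from the local limit theorems of
Breuillard \cite{BrH}, Diaconis and Hough \cite{DH}, Hough \cite{Ho}, and
B\'enard and Breuillard \cite{BB}. The last of these applies to aperiodic
measures with sufficiently many moments on any simply connected nilpotent group.
All these results restrict the tails of $\mu$. To our knowledge, it was not
known whether some restriction is necessary for \eqref{eqratio}, even on the
Heisenberg group.

\subsection{Classification of the groups with equidistribution}
\begin{quotation}
Here is the answer, together with three more precise statements.
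\end{quotation}

\subsubsection{Main results}
\begin{Thm}
\label{thclass}
Let $G$ be a connected nilpotent Lie group. All symmetric aperiodic probability
measures on $G$ equidistribute if and only if the commutator subgroup $[G,G]$ is
relatively compact.
\end{Thm}

The main point is the following construction.

\begin{Thm}
\label{thsing}
Let $G$ be a non-abelian simply connected nilpotent Lie group. There exist a
symmetric aperiodic purely atomic probability measure $\mu$ on $G$ and a ratio
limit $m$ of $\mu$ such that\\
- $m$ is carried by countably many cosets of $Z$, and $m(Z)>0$,\\
- no left translation by a non-central element preserves $m$.
\end{Thm}

In the other direction, let $N$ be the closure of the last non-trivial term of
the lower central series of $G$. It is a subgroup of $Z$, and $N=G$ when $G$ is
abelian.

\begin{Thm}
\label{thcenter}
Let $\mu$ be a symmetric aperiodic probability measure on a connected nilpotent
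Lie group $G$. Every ratio limit of $\mu$ is $N$-invariant. Equivalently,
$\mu^n(f^z)/\mu^n(f)\to 1$ for all $z$ in $N$ and $f$ in $C_c^+(G)$.
\end{Thm}

One has $N=Z$ for the Heisenberg groups, the unitriangular groups and the free
nilpotent groups. On these groups, the elements $g$ such that
$\mu^n(f^g)/\mu^n(f)\to1$ for all such $\mu$ and $f$ are therefore exactly the
central ones.

\subsubsection{Measures with moments}
The measure of Theorem \ref{thsing} has very heavy tails. In large dimension
this can be avoided.

\begin{Thm}
\label{thmoment}
For every $0<\alpha<2$, there exist $d\geq1$ and a symmetric aperiodic
probability measure $\mu$ on $G_d$, with $\int|g|^\alpha\,d\mu(g)<\infty$, whose
ratio limits include both a Haar measure and a singular measure. In particular
the ratios in \eqref{eqratio} do not all converge.
\end{Thm}

We do not study measures with a finite second moment here.

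\subsubsection{Strategy}
In the Heisenberg group, take $J=(M,0,0)$ and $g=(0,y,-My)$, where $y$ is tiny
and $My$ is huge. The element $g$ is huge, whereas $JgJ^{-1}=(0,y,0)$ is tiny.
Suppose that the walk occasionally makes steps like $g$, with a random $y$, and
much more rarely the steps $J^{\pm1}$. Its cheapest way to be in a compact set
at time $n$ is then to follow a word
$$u\,J\,w\,J^{-1}\,u'$$
and to make all its steps of type $g$ inside $w$. The ordinary steps of $w$ must
have a product which commutes with $J$. When the walk is transient enough, this
forces $u$ and $u'$ to be short, and no time is left for equidistribution.

We prove Theorem \ref{thcenter} in Section \ref{seccenter},
Theorems \ref{thsing} and \ref{thclass} in Section \ref{secsing}, and
Theorem \ref{thmoment} in Section \ref{secmoment}.

Two of our ingredients are borrowed. Section \ref{seccenter} combines Stone's
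Fourier method with the fact that commutators of steps smooth the central
coordinate, which is also behind \cite{DH}, \cite{BB} and the ratio limit theorem
of \cite{Be}. Building a measure by successively adding rare far elements, chosen
to move the previous ones by conjugation, is an idea used by Frisch, Hartman,
Tamuz and Vahidi Ferdowsi \cite{FHTV} for Poisson boundaries.

\section{The ratio limit theorem along $N$}
\label{seccenter}
In this section we prove Theorem \ref{thcenter}. The measure $\mu$ is symmetric
and aperiodic, and $\la$ is the left regular representation of $G$ on $L^2(G)$.
The operator $\la(\mu)$ is a self-adjoint contraction.

\subsection{Comparing test functions}
\begin{quotation}
We check that all test functions have comparable masses, and that these masses
do not decay exponentially.
\end{quotation}

\begin{Lem}
\label{lemcomp}
Let $f\in C_c^+(G)$ and let $K\subset G$ be compact.\\
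$a)$ There is $C>0$ such that $\mu^n(zK)\leq C\mu^n(f)$ for all large $n$ and
all $z\in Z$.\\
$b)$ One has $\mu^n(f)\geq e^{-o(n)}$.
\end{Lem}

\begin{proof}[Proof of Lemma \ref{lemcomp}]
Let $S=\supp\mu$. The symmetric set $S^2$ contains $e$ and generates a dense
subgroup. Hence both sequences $S^{2k}$ and $S^{2k+1}$ are increasing and have a
dense union. By compactness, for each large $k$, the function
$x\mapsto\int f(xy)\,d\mu^k(y)$ is bounded below on $K$. This gives a constant
$C_k$ such that
\begin{equation}
\label{eqharnack}
\mu^n(zK)\leq C_k\,\mu^{n+k}(f^{z^{-1}})
\qquad\mbox{for all $n\geq0$ and $z\in Z$.}
\end{equation}
Fix $v\in C_c^+(G)$ and set $F(g):=\langle\la(g)v,v\rangle$, so that
$F\in C_c^+(G)$. The numbers $b_{2n}:=\mu^{2n}(F)=\|\la(\mu)^nv\|^2$ are
non-increasing and, for $z$ in $Z$,
$$\mu^{2n}(F^z)=\langle\la(z)\la(\mu)^nv,\la(\mu)^nv\rangle\leq b_{2n}.$$
Choose $k$ of the parity of $n$ among two fixed large consecutive integers.
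Applying \eqref{eqharnack} to $(K,F)$ and then to $(\supp F,f)$, we get
$$\mu^n(zK)\leq C\,b_{n+k}\leq C\,b_{n-k}\leq C'\mu^n(f).$$
This proves $a)$. For every compact set $L$, the Cauchy--Schwarz inequality gives
$$b_{2n}\geq \|\la(\mu|_L)^nv\|^2\geq
\mu(L)^{2n}\,\Big(\int v\Big)^2\Big/\,{\rm vol}(L^n\supp v).$$
Since $G$ has polynomial growth and $\mu(L)$ can be close to $1$, this proves $b)$.
\end{proof}

Fix $f_0$ in $C_c^+(G)$. By $a)$, the measures $m_n:=\mu^n/\mu^n(f_0)$, defined
for large $n$, form a vaguely relatively compact sequence. The ratio limits of
$\mu$ are the positive multiples of its limit points, and they are positive on
$C_c^+(G)$. This justifies the two equivalences stated in the introduction.

\subsection{A spectral gap}
\begin{quotation}
We use commutators to control the non-trivial characters of $N$.
\end{quotation}

For a Borel subset $\Omega$ of the dual group $\widehat N$, let $H_\Omega$ be the
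corresponding spectral subspace of $\la|_N$. It is $G$-invariant because $N$ is
central.

\begin{Lem}
\label{lemgap}
If $\Omega$ is compact and does not contain the trivial character, the norm of
$\la(\mu)$ on $H_\Omega$ is less than $1$.
\end{Lem}

\begin{proof}[Proof of Lemma \ref{lemgap}]
Assume that this norm is $1$. Cut $\Omega$ into finitely many Borel pieces of
diameter at most $1/j$. The norm is still $1$ for one piece $\Omega_j$. Along a
subsequence these pieces converge to a point $\chi\in\Omega$. Choose unit vectors
$v_j\in H_{\Omega_j}$ with $\|\la(\mu)v_j\|\to1$. Then
$\la(z)v_j-\chi(z)v_j\to0$ for all $z\in N$, and
$$\int\|\la(g)v_j-v_j\|^2\,d\mu^2(g)=2-2\,\|\la(\mu)v_j\|^2\longrightarrow 0.$$
Along a further subsequence, the subgroup
$\Gamma:=\{g\mid \la(g)v_j-v_j\to0\}$ has full $\mu^2$-measure, and hence is dense
in $G$. Let $s$ be the nilpotency class of $G$. The commutators of length $s$ of
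elements of $\Gamma$ belong to $\Gamma\cap N$ and approximate those of elements of
$G$. Thus $\Gamma\cap N$ is dense in $N$. Since $\chi$ is trivial on
$\Gamma\cap N$, it is trivial. This is a contradiction.
\end{proof}

\subsection{Invariance of the ratio limits}
\begin{quotation}
We now compare the exponential decay with the subexponential one.
\end{quotation}

\begin{proof}[Proof of Theorem \ref{thcenter}]
Let $m=\lim m_{n_k}$. Let $F(g)=\langle\la(g)v,v'\rangle$ with $v,v'\in C_c(G)$.
By Lemma \ref{lemcomp}.$a$, the functions $u_k(z):=m_{n_k}(F^z)$ are uniformly
bounded on $N$. They converge pointwise to the continuous function
$u(z):=m(F^z)$.

Let $\psi\in L^1(N)$ have a Fourier transform with compact support avoiding the
trivial character. By Lemmas \ref{lemgap} and \ref{lemcomp}.$b$,
$$\int_N\psi\,u=\lim_{k\to\infty}
\frac{\langle\la(\mu)^{n_k}\la(\psi)v,v'\rangle}{\mu^{n_k}(f_0)}=0.$$
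These functions $\psi$ are dense in the space of integrable functions with
integral zero \cite[\S 2.6]{Ru}. Hence $u$ is constant. Every function in
$C_c(G)$ is a uniform limit of such functions $F$ with supports in a fixed
compact set. Therefore $m$ is $N$-invariant.
\end{proof}

\section{Singular ratio limits}
\label{secsing}
In this section we prove Theorems \ref{thsing} and \ref{thclass}. Until
Section \ref{secclass}, the group $G$ is simply connected and non-abelian.
We identify $Z$ with $\R^{\dim Z}$ and we set $A:=[-1,1]^{\dim Z}\subset Z$.

\subsection{The model measure}
\begin{quotation}
We introduce the measure which will describe the words $uJwJ^{-1}u'$.
\end{quotation}

Let $\rho$ be a symmetric purely atomic probability measure with
$\rho(e)\geq\frac12$. For $0<p\leq\frac12$ we set $\nu:=(1-p)\rho+p\,\delta_e$.
Let $\ph$ be the function on $G$ which equals $\prod_i\max(1-|z_i|,0)$ on $Z$ and
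vanishes outside $Z$. For $h\geq1$, we set $a_h:=\nu^h(\ph)$ and
\begin{equation}
\label{eqmodel}
\La_{\rho,p,h}:=\frac1{a_h}\sum_{j=0}^h\,(j+1)\,(1-p)^j\;(\nu^{h-j}|_Z)*\rho^j .
\end{equation}
We call this measure a {\it model for} $\rho$ when $a_h\geq(1-p)^h$.

\begin{Lem}
\label{lemmodel}
Let $\La$ be a model for $\rho$.\\
$a)$ One has $\La(A)\geq1$.\\
$b)$ For every compact $K\subset G$ there is $C_K$, depending only on $G$ and $K$,
such that, for all $x\in G$ and all Borel $V\subset K$,
$$\La(xV)\leq C_K\sum_{j\geq0}(j+1)\,\rho^j(xVZ).$$
\end{Lem}

\begin{proof}[Proof of Lemma \ref{lemmodel}]
$a)$ Keep the term $j=0$ and use $\ph\leq{\bf 1}_A$.

$b)$ The function $\ph$ is positive definite on $Z$, hence on $G$ seen as a
discrete group. Write $\ph(g)=\langle\pi(g)\xi,\xi\rangle$ with $\pi$ unitary and
$\|\xi\|=1$. Since $\nu(e)\geq\frac12$, the operator $\pi(\nu)$ is non-negative.
For $z\in Z$ and $0\leq i\leq h$, the Cauchy--Schwarz and Jensen inequalities give
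$$\nu^i(\ph^z)=\langle\pi(z)\pi(\nu)^{i/2}\xi,\pi(\nu)^{i/2}\xi\rangle
\leq \langle\pi(\nu)^i\xi,\xi\rangle\leq a_h^{i/h}.$$
Since $a_h\geq(1-p)^h$, it follows that
\begin{equation}
\label{eqdom}
(1-p)^j\,\nu^{h-j}(\ph^z)\leq a_h\qquad\mbox{for $0\leq j\leq h$ and $z\in Z$.}
\end{equation}
For $\gamma\in G$, the set $\{w\in Z\mid w\gamma\in xV\}$ is empty unless
$\gamma\in xVZ$. Any two of its points satisfy $w_1^{-1}w_2\in Z\cap K^{-1}K$.
Its indicator function is therefore bounded by a sum of $C_K$ central translates
of $\ph$. We conclude by \eqref{eqdom}, after integrating in $\gamma$ against
$\rho^j$.
\end{proof}

\subsection{Uniform transience}
\begin{quotation}
We make the series of Lemma \ref{lemmodel} converge uniformly in $\rho$.
\end{quotation}

Call {\it seed} a symmetric purely atomic probability measure $\mu_0$ with
$\mu_0(e)\geq\frac34$ for which there exist $k\geq 1$, $c>0$ and a continuous
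homomorphism $\ell:G\to\R^k$, trivial on $Z$, such that
$$\int_G\big(1-\cos\langle u,\ell(g)\rangle\big)\,d\mu_0(g)\geq c\,|u|^{k/3}
\qquad\mbox{for $|u|\leq1$.}$$

\begin{Lem}
\label{lemseed}
$a)$ There is a seed whose atoms are dense in $G$.\\
$b)$ Let $\mu_0$ be a seed and $K\subset G$ be compact. There is $C>0$ such that,
for all symmetric probability measures $\rho\geq\frac23\mu_0$, all $x\in G$ and
all $j\geq0$, one has $\rho^j(xKZ)\leq C(j+1)^{-3}$.
\end{Lem}

\begin{proof}[Proof of Lemma \ref{lemseed}]
$a)$ The group $G/Z$ is non-trivial, nilpotent and simply connected. Hence there
are a homomorphism $\ell:G\to\R$, trivial on $Z$, and $g_0$ with $\ell(g_0)=1$.
Let $\tau$ give to $g_0^i$, for $i\neq0$, a probability proportional to
$|i|^{-4/3}$. Let $\theta$ be a symmetric purely atomic probability measure with
dense atoms. Then $\mu_0=\frac34\delta_e+\frac18\tau+\frac18\theta$ is a seed,
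with $k=1$.

$b)$ Since $\rho(e)\geq\frac12$, the Fourier transform $\widehat\rho$ of
$\ell_*\rho$ satisfies $0\leq\widehat\rho(u)\leq\exp(-\frac23c|u|^{k/3})$ for
$|u|\leq1$. By Esseen's concentration inequality \cite{Es}, the mass of any unit
ball for $\ell_*\rho^j$ is at most a constant times
$\int_{|u|\leq1}\widehat\rho(u)^j\,du=O((j+1)^{-3})$.
\end{proof}

\subsection{One perturbation}
\label{secpert}
\begin{quotation}
A small change of $\rho$ makes one convolution power look like a model.
\end{quotation}

\begin{Prop}
\label{propstep}
Let $\rho$ be a symmetric purely atomic probability measure on $G$ with
$\rho(e)\geq\frac12$, let $0<\eps<1$ and let $\mathcal F\subset C_c(G)$ be finite.
There exist an arbitrarily large integer $n$, a symmetric purely atomic
probability measure $\rho'\geq(1-\eps)\rho$, a constant $c>0$ and a model $\La$
for $\rho$ such that
$$|c\,\rho'^{\,n}(f)-\La(f)|\leq\eps\qquad\mbox{for all $f\in\mathcal F$.}$$
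\end{Prop}

We first set up notation which will serve again in Section \ref{secmoment}.
The measure $\rho'$ will have the form
\begin{equation}
\label{eqpert}
\rho'=(1-r)(1-p)\,\rho+(1-r)\,p\,\sigma+\tfrac r2\,(\delta_J+\delta_{J^{-1}}),
\end{equation}
with $0<p,r\leq\eps/2$, an element $J\in G$ and a finitely supported symmetric
probability measure $\sigma$. Sample $n$ independent letters of law $\rho'$, and
let $X_n$ be their product. Call a letter {\it plain}, {\it twisted} or a
{\it jump} according to the term of \eqref{eqpert} from which it is drawn.

The {\it level} $k_i$ is the number of jumps $J$ minus the number of jumps
$J^{-1}$ among the first $i$ letters. A twisted letter in position $i$ is
{\it misplaced} if $k_i\neq1$. Let $B_i$ be the product of the plain letters
among the first $i$ letters. Let $W$ be the product of all the letters which are
not twisted. At least one of the following five events occurs.
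\begin{itemize}
\item[$\mathcal E_0$:] There are exactly two jumps, first $J$ and then $J^{-1}$,
and no letter is misplaced.
\item[$\mathcal E_1$:] There is no twisted letter.
\item[$\mathcal E_2$:] There are at least three jumps and no letter is misplaced.
\item[$\mathcal E_3$:] Some letter is misplaced.
\item[$\mathcal E_4$:] One has $k_n\neq0$.
\end{itemize}
Indeed, outside $\mathcal E_1\cup\cdots\cup\mathcal E_4$, the level visits $1$ and
returns to $0$ in at most two jumps. The probability of $\mathcal E_1$ is at most
$e^{-pn/2}$.

On $\mathcal E_0$ one has $W=uJwJ^{-1}u'$, where $u$, $w$, $u'$ are products of
plain letters. If $j$ letters lie outside the two jumps, there are $j+1$ ways to
place the jumps, and these $j$ letters must be plain. Given such a placement,
$uu'$ and $w$ are independent, with laws $\rho^j$ and $\nu^{n-2-j}$. Therefore
\begin{equation}
\label{eqmain}
\E\big[f(wuu')\,;\,\mathcal E_0,\ w\in Z\big]=\kappa\,\La(f),
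\end{equation}
where
$$\La:=\La_{\rho,p,n-2}\qquad\mbox{and}\qquad
\kappa:=\tfrac14\,r^2(1-r)^{n-2}\,a_{n-2}.$$
We will take $c=1/\kappa$.

\begin{proof}[Proof of Proposition \ref{propstep}]
{\bf First step}: choice of $p$, $r$ and $n$.
Set $p=\eps/2$ and $r=e^{-pn/8}$. Finitely generated nilpotent groups have
polynomial growth. Hence the argument of Lemma \ref{lemcomp}.$b$, with finite sets
$L$ and the counting measure, gives $a_h\geq\nu^h(e)\geq e^{-o(h)}$. For large $n$
the measure $\La$ is thus a model, and $r\leq\eps/2$. Moreover
$$\mathbb P(\mathcal E_1\cup\mathcal E_2)\leq r^4+(nr)^3=o(\kappa).$$
We fix $n$ so large that these two events contribute at most $\eps\kappa/4$ to
$\E|f(X_n)|$ for each $f\in\mathcal F$, whatever $J$ and $\sigma$ are.

\medskip
{\bf Second step}: the shape of $J$ and $\sigma$.
Let $\mathfrak g$ be the Lie algebra of $G$ and $\mathfrak z$ its center. Since
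$\mathfrak g$ is nilpotent and non-abelian, there is $Y\notin\mathfrak z$ with
$[\mathfrak g,Y]\subset\mathfrak z$. Then
$$\Ad(g)Y=Y+\beta(g),$$
where $\beta:G\to\mathfrak z$ is a non-zero continuous homomorphism. It vanishes
on the abelian normal subgroup $\exp(\R Y+\mathfrak z)$.

Let $\Gamma$ be the countable group generated by the atoms of $\rho$. Avoiding
countably many proper subspaces, choose $U\in\mathfrak g$ such that $[U,Y]\neq0$
and $\Ad(w)U\neq U$ for all $w\in\Gamma\smallsetminus Z$. Set $J=\exp(MU)$. When
$M\to\infty$,
\begin{equation}
\label{eqescape}
\beta(J)=M[U,Y]\to\infty
\quad\mbox{and}\quad JwJ^{-1}\to\infty\ \mbox{ for $w\in\Gamma\smallsetminus Z$.}
\end{equation}
The second limit holds because $\log(JwJ^{-1}w^{-1})$ is a polynomial in $M$ whose
linear coefficient $U-\Ad(w)U$ is not zero.

For $\delta>0$ and an integer $L\geq1$, let $\sigma$ be the law of
$$J^{-1}\exp(tY)\,J=\exp\big(t\,(Y-\beta(J))\big),$$
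where $t$ is uniform in $\{\delta i/L\mid -L\leq i\leq L\}$. Let $t_i$ be the
parameter of a twisted letter in position $i$. Moving the twisted letters to the
left, we get
\begin{equation}
\label{eqword}
X_n=\exp\Big(\sum_{i\ {\rm twisted}}
t_i\,\big(Y+\beta(B_i)+(k_i-1)\beta(J)\big)\Big)\;W .
\end{equation}

\medskip
{\bf Third step}: choice of $L$, $\delta$ and $M$.
The types of the letters, the signs of the jumps, the plain letters and the $t_i$
have a joint law which does not depend on $M$. We let $M\to\infty$ and use
dominated convergence. Let $K$ be a compact set containing the supports of the
functions of $\mathcal F$.

On $\mathcal E_4$, one has $\beta(X_n)=\beta(B_n)+k_n\beta(J)\to\infty$. Hence
$\mathbb P(\mathcal E_4,\,X_n\in K)\to0$.

On $\mathcal E_3$, let $i$ be the position of the first misplaced letter, and fix
all the data except $t_i$. By \eqref{eqword}, two distinct values $t,t'$ of $t_i$
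give products $X_n$ which differ by the left factor
$$\exp\big((t-t')(Y+\beta(B_i)+(k_i-1)\beta(J))\big).$$
For large $M$ this factor is outside $KK^{-1}$, so that at most one value of $t_i$
puts $X_n$ in $K$. Hence
$\limsup\mathbb P(\mathcal E_3,\,X_n\in K)\leq1/(2L+1)$.

On $\mathcal E_0$, one has $X_n=R\,uJwJ^{-1}u'$, where
$R=\exp\big(\sum t_i(Y+\beta(B_i))\big)$ does not depend on $M$. By
\eqref{eqescape},
$$\lim_{M\to\infty}\E[f(X_n)\,;\,\mathcal E_0]
=\E[f(R\,wuu')\,;\,\mathcal E_0,\ w\in Z].$$
When $\delta\to0$, the element $R$ tends to $e$, and by \eqref{eqmain} this last
expectation tends to $\kappa\La(f)$.

We choose $L$ large, then $\delta$ small, then $M$ large. This gives
$|\E f(X_n)-\kappa\La(f)|\leq\eps\kappa$ for all $f\in\mathcal F$, as required.
\end{proof}

\subsection{Iterating the perturbation}
\label{seciter}
\begin{quotation}
Each new perturbation is chosen too small to affect the earlier times.
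\end{quotation}

\begin{proof}[Proof of Theorem \ref{thsing}]
Fix an exhaustion of $G$ by compact sets, each inside the interior of the next.
Let $(f_i)$ be a sequence in $C_c(G)$ which contains, for each of these sets, a
uniformly dense subset of the functions supported there. Vague convergence of
positive measures can be tested on the $f_i$.

Start from a seed $\mu_0$ with dense atoms. Given $\mu_{k-1}$, choose $\eps_k>0$
with
\begin{equation}
\label{eqeps}
\eps_k\leq8^{-k}\qquad\mbox{and}\qquad \eps_k\,c_l\,n_l\leq2^{-k}
\quad\mbox{for $1\leq l<k$.}
\end{equation}
Apply Proposition \ref{propstep} to $\mu_{k-1}$, $\eps_k$ and
$\{f_1,\ldots,f_k\}$. It gives a time $n_k\geq k$, a measure $\mu_k$, a constant
$c_k$ and a model $\La_k$ for $\mu_{k-1}$. One has $\mu_k\geq\frac23\mu_0$, so that
$\mu_k(e)\geq\frac12$ and the induction goes on.

Since $\|\mu_k-\mu_{k-1}\|\leq2\eps_k$, the $\mu_k$ converge in total variation to
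a symmetric purely atomic probability measure $\mu\geq\frac23\mu_0$. Its support
is $G$, hence it is aperiodic. By \eqref{eqeps},
$$c_k\,\|\mu^{n_k}-\mu_k^{n_k}\|\leq c_k\,n_k\,\|\mu-\mu_k\|\leq2^{1-k}.$$
Thus $c_k\,\mu^{n_k}(f_i)-\La_k(f_i)\to0$ for every $i$. By Lemmas
\ref{lemmodel}.$b$ and \ref{lemseed}.$b$, the measures $\La_k$ are uniformly
bounded on compact sets. A subsequence converges vaguely to a measure $m$, and
$c_k\mu^{n_k}$ converges to $m$ along the same subsequence. Since $A$ is compact,
Lemma \ref{lemmodel}.$a$ gives $m(A)\geq1$. Therefore $m$ is a ratio limit of
$\mu$ and $m(Z)>0$.

Set $\Theta:=\sum_{j\geq0}(j+1)\mu^j$. The same two lemmas and dominated
convergence give, for $K$ compact, $V\subset K$ open and $x\in G$,
\begin{equation}
\label{eqtheta}
m(xV)\leq C_K\,\Theta(xVZ).
\end{equation}
The image of $\Theta$ on $G/Z$ is a purely atomic Radon measure. By its outer
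regularity and \eqref{eqtheta}, every compact subset of $G$ whose image avoids its
atoms is $m$-null. Hence $m$ is carried by countably many cosets of $Z$.

Finally let $g\notin Z$, and let $V$ be a relatively compact open set containing
$A$. The powers $g^l$ go to infinity in $G/Z$, so that $\mu^j(g^lVZ)\to0$ for each
$j$. By Lemma \ref{lemseed}.$b$ and \eqref{eqtheta}, one gets $m(g^lV)\to0$. Since
$m(V)\geq1$, the measure $m$ is not invariant by $g$.
\end{proof}

\subsection{Connected nilpotent groups}
\label{secclass}
\begin{quotation}
It remains to deal with the compact part of the center.
\end{quotation}

\begin{proof}[Proof of Theorem \ref{thclass}]
The group $G$ has a largest compact subgroup $T$. It is a central torus and $G/T$
is simply connected.

If $[G,G]$ is not relatively compact, then $G/T$ is not abelian. Let $\mu$ be the
measure on $G/T$ given by Theorem \ref{thsing}. The center of $G/T$ is Haar-null,
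so that $\mu$ does not equidistribute. Its $T$-invariant lift to $G$ is symmetric
and aperiodic, and violates \eqref{eqratio} for some $T$-invariant functions.

Assume now that $[G,G]$ is relatively compact. If $G$ is abelian, we apply
Theorem \ref{thcenter} with $N=G$. Otherwise $[G,G]$ is contained in $T$, hence is
central, and $N$ is its compact closure. A ratio limit $m$ of a symmetric aperiodic
measure is $N$-invariant by Theorem \ref{thcenter}. Its image on the abelian group
$G/N$ is a ratio limit of the image measure, hence a Haar measure. Therefore $m$
is a Haar measure.
\end{proof}

\section{Measures with a moment of order $\alpha<2$}
\label{secmoment}
In this section we prove Theorem \ref{thmoment}. We fix $0<\eta<1$ and an integer
$d$ such that
$$\alpha(1+\eta)/2<1-\eta\qquad\mbox{and}\qquad \eta\,d>20,$$
and we set $G=G_d$ and $D=3d+1$. Let $e_1,\ldots,e_d$ be the standard basis of
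$\R^d$, and let $\theta_k$ be the uniform probability measure on the points
$(\pm1/k,0,0)$ and $(0,\pm e_i/k,0)$. The measure
$\mu_0:=\frac34\delta_e+\frac14\theta_1$ is a seed for $\ell(t,y,z)=y$, because
$d\geq6$.

\subsection{A perturbation of polynomial size}
\begin{quotation}
We repeat Section \ref{secpert} with parameters which are powers of $n$.
\end{quotation}

Call {\it rational} a measure on $G$ carried by finitely many points with rational
coordinates.

\begin{Prop}
\label{proppoly}
In Proposition \ref{propstep}, assume that $\rho$ is rational and that
$\rho\geq\frac23\mu_0$. Then one can choose $\rho'$ rational and such that
$$\textstyle\int|g|^\alpha\,d\rho'\leq\int|g|^\alpha\,d\rho+\eps.$$
\end{Prop}

\begin{proof}[Proof of Proposition \ref{proppoly}]
We let $n\to\infty$. Implicit constants may depend on $\rho$ and $\mathcal F$.
For some integer $q$, the group $\Gamma$ generated by the atoms of $\rho$ lies
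between $\Z^{1+2d}$ and $q^{-1}\Z^{1+d}\times q^{-2}\Z^d$. It is a lattice whose
growth has degree $D$. By Varopoulos' theorem on groups of polynomial growth
\cite[Ch.~VI]{VSC}, one has
\begin{equation}
\label{eqvaro}
\sup_{\gamma}\rho^h(\gamma)=\rho^h(e)\asymp h^{-D/2}.
\end{equation}
In \eqref{eqpert} we take
$$p=n^{\eta-1},\qquad r=n^{-10},\qquad J=(n^5,\,n^3e_1,\,0).$$
We let $\sigma$ be the law of $J^{-1}(0,y,0)J=(0,y,-n^5y)$, where $n^5y$ is uniform
in $\Z^d\cap[-n^{1+\eta},n^{1+\eta}]^d$. The added moment of order $\alpha$ is
$O(p\,n^{\alpha(1+\eta)/2}+r\,n^{5\alpha})$, which tends to $0$.

Since $\nu^h$ is a binomial mixture of powers of $\rho$, \eqref{eqvaro} gives
$a_{n-2}\geq\nu^{n-2}(e)\gg n^{-D/2}$. Hence $\La$ is a model for large $n$, and
$$\kappa\gg n^{-20-D/2}.$$

Let $T_i=O(n)$ be the first coordinate of $B_i$, and let $y_i=O(n^{-3})$ be the
parameter of a twisted letter in position $i$. Formula \eqref{eqword} becomes
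$$X_n=R\,W,\qquad
R=\Big(0,\ \sum_{i\ {\rm twisted}} y_i,\
\sum_{i\ {\rm twisted}}\big(T_i+(k_i-1)n^5\big)\,y_i\Big).$$
When no letter is misplaced, all the coordinates of $R$ are $O(1/n)$. One also has
\begin{equation}
\label{eqconj}
J\,(t,y,z)\,J^{-1}=\big(t,\,y,\,z+n^3(n^2y-te_1)\big).
\end{equation}
Moving the jumps to the right, we get
$$W=B_n\,(0,0,\zeta)\,J^{k_n}\qquad\mbox{with $\zeta\in n^3q^{-1}\Z^d$.}$$
Let $K$ be a compact set containing the supports of the functions of $\mathcal F$.
For large $n$, the condition $X_n\in K$ forces $k_n=0$, and forces the coordinates
$(t,y)$ of $B_n$ to lie in a fixed bounded set. Thus $\mathcal E_4$ does not
contribute. The event $\mathcal E_1$ has probability at most
$e^{-n^\eta/2}=o(\kappa)$.

\medskip
{\bf The event $\mathcal E_3$.} The coordinates $(t,y)$ of $B_n$ form a lazy random
walk on a lattice of $\R^{1+d}$. They lie in our bounded set with probability
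$O(n^{-(d+1)/2})$. Fix all the data except the parameter $y_i$ of the first
misplaced letter. Since $|T_i+(k_i-1)n^5|\geq n^5/2$, distinct values of $y_i$ give
central coordinates of $X_n$ at distance at least $1/2$. Only $O(1)$ of them put
$X_n$ in $K$. Hence
$$\mathbb P(\mathcal E_3,\,X_n\in K)\ll n^{-(d+1)/2}\,n^{-(1+\eta)d}
=n^{-D/2-\eta d}=o(\kappa).$$

{\bf The event $\mathcal E_2$.} If $X_n\in K$, then $W$ lies in a fixed compact
neighbourhood $K'$ of $K$. The central coordinate of $B_n$ is $O(n^2)$, so that
$\zeta=0$ and $B_n=W\in K'$. Given that three prescribed letters are jumps, at
least $n/2$ letters are plain, except with exponentially small probability. Since
$\Gamma\cap K'$ is finite, \eqref{eqvaro} gives
$$\mathbb P(\mathcal E_2,\,X_n\in K)\ll(nr)^3\,n^{-D/2}=n^{-27-D/2}=o(\kappa).$$

{\bf The event $\mathcal E_0$.} Write $w=(t,y,z)$. By \eqref{eqconj}, one has
$\zeta=n^3(n^2y-te_1)$, and again $X_n\in K$ forces $\zeta=0$. Since $t=O(n)$ and
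$y\in q^{-1}\Z^d$, this means that $w\in Z$. In that case $X_n=R\,wuu'$. By
\eqref{eqmain} and the uniform continuity of $f$,
$$\big|\E[f(X_n)\,;\,\mathcal E_0]-\kappa\La(f)\big|\leq o(1)\,\kappa\,\La(K').$$
By Lemmas \ref{lemmodel} and \ref{lemseed}, $\La(K')$ is bounded. Therefore
$\kappa^{-1}\rho'^{\,n}(f)-\La(f)\to0$, as required.
\end{proof}

\subsection{Two different ratio limits}
\begin{quotation}
Between two perturbations we let the walk equidistribute on a fine lattice.
\end{quotation}

\begin{proof}[Proof of Theorem \ref{thmoment}]
We run the induction of Section \ref{seciter} from our seed $\mu_0$, with two
changes.

First, at step $k$, we apply Proposition \ref{proppoly} to
$\rho=(1-\eps_k)\mu_{k-1}+\eps_k\theta_k$. Since $2\sum8^{-k}<\frac13$, all these
measures still dominate $\frac23\mu_0$. The limit $\mu$ has a finite moment of
order $\alpha$. Its atoms include $e$ and those of all the $\theta_k$, hence it is
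aperiodic. As before, it has a ratio limit carried by countably many cosets of $Z$.

Second, let $\Gamma_k$ be the lattice generated by the atoms of $\mu_k$. Fix
$f_0\in C_c^+(G)$ with $f_0(e)>0$, and let $\omega_k$ be the counting measure of
$\Gamma_k$, normalized by $\omega_k(f_0)=1$. By \eqref{eqavez}, there are
$n'_k\geq k$ and $c'_k>0$ such that
$$|c'_k\,\mu_k^{n'_k}(f_i)-\omega_k(f_i)|\leq1/k\qquad\mbox{for $i\leq k$.}$$
We add to \eqref{eqeps} the conditions $\eps_k\,c'_l\,n'_l\leq2^{-k}$ for $l<k$.
Then $c'_k\mu^{n'_k}(f_i)-\omega_k(f_i)\to0$ for every $i$.

The groups $\Gamma_k$ increase to a dense subgroup. Every compact set is covered by
finitely many translates of $\{f_0>f_0(e)/2\}$ by elements of this subgroup, so
that the $\omega_k$ are uniformly bounded on compact sets. Any limit point is
non-zero and invariant under a dense subgroup. It is therefore a Haar measure, and
it is a ratio limit of $\mu$.
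\end{proof}

\end{document}
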